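\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[headings]{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\def\phi{\varphi}
\def\bar{\overline}
\newcommand{\FN}{F_N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Curr}{\operatorname{Curr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\IA}{\operatorname{IA}_N(\Z/3)}
\newcommand{\PCurr}{\PP\!\Curr(\FN)}
\newcommand{\Cper}{C_{\rm per}}
\newcommand{\Cpol}{C_{\rm pol}}
\newcommand{\Ana}{\mathcal A_{\rm na}}
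\newcommand{\hD}{\widehat\Delta}

\title[Dynamics of arbitrary automorphisms of $\FN$]{North-South dynamics of arbitrary free group automorphisms on the space of currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every outer automorphism $\phi$ of a non-abelian free group $\FN$ acts on the space of projectivized geodesic currents with generalized uniform North-South dynamics, once the simplex of repulsion is enlarged by the polynomially growing currents. If $\phi$ is trivial on $H_1(\FN;\Z/3)$, then for every current $\mu\ne0$ the sequence $\phi^n\mu/(n^d\lambda^n)$ has a non-zero limit for suitable $d$ and $\lambda$. Hence every projective orbit of every outer automorphism is asymptotically periodic. We also find the largest possible dimension of the simplex of attraction of a hyperbolic automorphism.
\end{abstract}

\maketitle

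\section{Introduction}

By Thurston's theory \cite{Th}, the iterates of a pseudo-Anosov mapping class push all projective measured laminations, with one exception, towards a single point. For the group $\Out(\FN)$ of outer automorphisms of a free group of rank $N\geq2$, two compact spaces play the role of the sphere of laminations: the boundary of Outer space, and the space $\PCurr$ of projectivized geodesic currents. A fully irreducible automorphism has North-South dynamics on the first \cite{LL}. It has North-South dynamics on the second if it is also {\em hyperbolic}, that is, has no non-trivial periodic conjugacy class \cite{Ma,U14}. The remaining fully irreducible automorphisms are treated in \cite{U15}.

For reducible automorphisms the poles have to be replaced by larger sets. Lustig and Uyanik \cite{LU2} proved that a hyperbolic $\phi$ has uniform North-South dynamics from a simplex $\Delta_-(\phi)$ to a simplex $\Delta_+(\phi)$, provided that $\phi$ and $\phi^{-1}$ have absolute train track representatives. Uyanik \cite{U19} removed this proviso. Clay and Uyanik \cite{CU} obtained a version for automorphisms which restrict to a hyperbolic automorphism on a free factor of corank one. Guerch \cite{Gue}, following Gupta \cite{Gup}, proved a North-South theorem for every exponentially growing automorphism. It takes place in a space of {\em relative} currents, which depends on $\phi$ and in which the polynomially growing subgroups have been discarded.

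This paper describes the action on the whole of $\PCurr$, with no assumption on $\phi$. Call a current $\nu\neq0$ {\em expanding} if $\phi^p\nu=\lambda\nu$ for some $p\geq1$ and $\lambda>1$. We use four convex cones in $\Curr(\FN)$:
\begin{itemize}
\item $C_+=C_+(\phi)$ is spanned by the expanding currents, and $C_-=C_+(\phi^{-1})$;
\item $\Cper$ is the closed cone spanned by the counting currents $\eta_w$ of the $\phi$-periodic conjugacy classes $w$;
\item $\Cpol$ is the closed cone spanned by the $\eta_w$ for which the length of $\phi^n(w)$ grows at most polynomially.
\end{itemize}
These cones do not change if $\phi$ is replaced by a positive power. We put $\Delta_\pm(\phi)=\PP C_\pm$.

\begin{thm}\label{main-NS}
Let $\phi\in\Out(\FN)$ be arbitrary. Then $\Delta_+(\phi)$ and $\Delta_-(\phi)$ are finite dimensional simplexes, possibly empty, and the following hold.
\begin{enumerate}
\item For every neighborhood $U$ of $\Delta_+(\phi)$ and every compact set
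\[
K\subset\PCurr\smallsetminus\PP(C_-+\Cpol)
\]
one has $\phi^n(K)\subset U$ for all large $n$. The set $\PP(C_-+\Cpol)$ is closed, and none of its points is attracted to $\Delta_+(\phi)$.
\item There is a $\phi$-invariant simplex $\hD_+(\phi)$, spanned by $\Delta_+(\phi)$ and by finitely many periodic conjugacy classes, such that for every neighborhood $U$ of $\hD_+(\phi)$ and every compact set
\[
K\subset\PCurr\smallsetminus\PP(C_-+\Cper)
\]
one has $\phi^n(K)\subset U$ for all large $n$. The cone $C_-+\Cper$ consists exactly of the currents with bounded forward orbit.
\end{enumerate}
\end{thm}

Negative iterates are covered by applying the theorem to $\phi^{-1}$. For hyperbolic $\phi$ one has $\Cper=\Cpol=\{0\}$, and both parts reduce to the theorem of \cite{LU2,U19}. Part (2) also has content for polynomially growing automorphisms such as Dehn twists, for which $\Delta_+(\phi)$ is empty.

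Convergence towards a simplex leaves open whether an individual orbit converges. In the setting of \cite{LU2} this was proved for rational currents, and it was put forward there as an expectation for all currents \cite[Section 6]{LU2}. Our second result confirms it, for every automorphism and with exact asymptotics. Let $\IA$ be the kernel of $\Out(\FN)\to\operatorname{GL}_N(\Z/3)$.

\begin{thm}\label{main-conv}
For every $\phi\in\IA$ there is a finite set of pairs $(d,\lambda)$, with $d\geq0$ an integer and $\lambda>0$, which has the following property. For every non-zero $\mu\in\Curr(\FN)$ there is a pair in this set such that
\[
\mu_\infty=\lim_{n\to\infty}\frac{\phi^n\mu}{n^d\lambda^n}
\]
exists and is non-zero. One has $\phi\mu_\infty=\lambda\mu_\infty$, and $\mu_\infty$ lies in $C_+$, $\Cper$ or $C_-$ according as $\lambda>1$, $\lambda=1$ or $\lambda<1$. The convergence is uniform on every compact set of currents on which $(d,\lambda)$ is constant.
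\end{thm}

Thus for {\em any} $\phi\in\Out(\FN)$ every orbit in $\PCurr$ converges to a periodic orbit, whose period divides the order of $\phi$ in $\operatorname{GL}_N(\Z/3)$. That conjugacy classes grow like $n^d\lambda^n$ is known \cite{Le}. Theorem \ref{main-conv} shows that no new kind of growth, and no oscillation, appears in the passage to currents.

Lustig and Uyanik also ask how large $\dim\Delta_+(\phi)$ can be. They deduce the bound $(3N-6)/4$ from \cite{Le}, and leave open whether hyperbolic automorphisms attain it \cite[Section 5]{LU2}. We determine the maximum.

\begin{thm}\label{main-dim}
For $N\geq3$, the maximum of $\dim\Delta_+(\phi)$ over all hyperbolic $\phi\in\Out(\FN)$ is $\lfloor (N-3)/2\rfloor$.
\end{thm}

The proofs do not use the earlier North-South theorems, nor the ``goodness'' estimates on which those rest. We isolate the fastest growing part of $\phi^n$, describe the currents on which it vanishes, and induct on the rank. The main external tools are the train track maps of Feighn and Handel \cite{FH}, the weak attraction theory of Handel and Mosher \cite{HM}, and Brinkmann's convexity theorem \cite{Br}. The sections are arranged as follows.

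\begin{itemize}
\item Section \ref{prelim} fixes notation and states the results that we quote.
\item Section \ref{NSD} contains two criteria for uniform attraction in a general topological setting.
\item In Section \ref{train-tracks} we determine the growth of finite paths under a train track map, and construct the leading term of the iterates on current space (Proposition \ref{leading}).
\item In Section \ref{simplex} we define $\hD_+(\phi)$ and show that it contains all limits of strongly stretched currents (Proposition \ref{limit-currents}).
\item In Section \ref{arbitrary} we describe the kernel of the leading term and prove Theorems \ref{main-NS} and \ref{main-conv}.
\item Section \ref{hyperbolic} proves Theorem \ref{main-dim} and ends with the extremal examples.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Graphs and paths}
Let $G$ be a finite graph without vertices of valence one, marked by $\FN$. A {\em path} is a finite reduced edge path, a {\em circuit} is a cyclically reduced loop, and a {\em line} is a biinfinite reduced edge path. We write $|\sigma|$ for the number of edges of $\sigma$, and $\bar\sigma$ for its reverse. For a non-trivial path $\alpha$ we write $\langle\alpha,\sigma\rangle$ for the number of occurrences of $\alpha$ or $\bar\alpha$ in $\sigma$.

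Let $h:G\to G$ be a homotopy equivalence which maps vertices to vertices, and let $h_\#(\sigma)$ denote the reduced image of $\sigma$. There is a constant $C(h)$ such that, for every reduced concatenation $\sigma\sigma'$, at most $C(h)$ edges of $h_\#(\sigma)$ cancel against $h_\#(\sigma')$ \cite{Co}. By \cite[Lemma 3.1]{BFH97} one can take
\begin{equation}\label{BCC}
C(h)\leq c_G\max_e|h_\#(e)|,
\end{equation}
where $e$ runs over the edges and $c_G$ depends only on $G$.

A line is {\em birecurrent} if each of its finite subpaths occurs, up to reversal, infinitely often in both of its ends. It is {\em carried} by a finitely generated subgroup $A\leq\FN$ if it has a lift to the universal cover with both endpoints in $\partial A$.

\subsection{Geodesic currents}
We refer to \cite{Ka} for the following facts. A {\em current} is an $\FN$-invariant and flip-invariant Radon measure $\mu$ on the space $\partial^2\FN$ of pairs of distinct points of $\partial\FN$. Let $\langle\alpha,\mu\rangle$ be the measure of the set of lines through a given lift of $\alpha$. These numbers determine $\mu$, and convergence of currents means convergence of each of them. A pointwise limit of such families of numbers comes again from a current. {\em Uniform} convergence will mean uniform convergence for each fixed $\alpha$.

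Put $\|\mu\|=\sum_e\langle e,\mu\rangle$, with one term for each unoriented edge. The set $\{\|\mu\|\leq1\}$ is compact, and the norms given by two marked graphs have bounded ratio. The counting current of a circuit $\gamma$ satisfies $\langle\alpha,\eta_\gamma\rangle=\langle\alpha,\gamma\rangle$, and the multiples of counting currents are dense. The group $\Out(\FN)$ acts linearly and continuously, with $\phi\eta_w=\eta_{\phi(w)}$.

A current $\mu$ is the same as a finite measure $m_\mu$, invariant under shift and reversal, on the space of lines indexed by $\Z$. By Poincar\'e recurrence $\mu$-almost every line is birecurrent. The restriction of $\mu$ to a Borel set of unoriented lines is again a current.

Let $A\leq\FN$ be finitely generated and malnormal. The translates of $\partial^2A$ form a locally finite disjoint family. Summing over them defines a continuous linear injection $\iota_A:\Curr(A)\to\Curr(\FN)$, whose image consists of the currents concentrated on lines carried by $A$. It sends counting currents to counting currents and commutes with automorphisms that preserve $A$. By compactness, $\|\iota_A\nu\|/\|\nu\|$ is bounded above and away from zero.

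\begin{lem}\label{recurrence}
(a) A birecurrent line which has a lift with one endpoint in $\partial A$, for $A$ finitely generated, is carried by $A$.

(b) Let $X\subset\partial\FN$ be countable. For every current, the non-periodic lines which have a lift with an endpoint in $X$ form a null set.
\end{lem}

\begin{proof}
(a) A ray of the line lifts to the finite core of the cover of $G$ defined by $A$. By birecurrence every finite subpath lifts to this core, and by compactness so does the line.

(b) We may assume that $X$ is a point, represented by a ray $x_0x_1\ldots$ in $G$. If the ray is eventually periodic, apply (a) to a cyclic group. Otherwise the sets $Y_j=\{(y_i)_{i\in\Z}\mid y_i=x_{i+j}\text{ for all }i\geq0\}$, $j\geq0$, are disjoint, and the shift maps $Y_j$ into $Y_{j+1}$. Since $m_\mu$ is finite and invariant, they are all null. Every line in question lies in some $Y_j$ up to shift and reversal.
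\end{proof}

The following theorem is proved in \cite[Theorem 0.1]{Br} for conjugacy classes; see also \cite{BG}. It extends to currents by density and continuity.

\begin{thm}[Brinkmann]\label{convexity}
For every $\phi\in\Out(\FN)$ there is $\kappa\geq1$ such that
$\|\phi^i\mu\|\leq\kappa(\|\mu\|+\|\phi^n\mu\|)$ for all currents $\mu$ and all $0\leq i\leq n$.
\end{thm}

\subsection{Completely split train track maps}\label{CTs}
Every $\phi$ has a positive power $\psi$ such that $\psi$ and $\psi^{-1}$ are {\em rotationless}, and every rotationless automorphism is represented by a {\em CT} \cite[Lemma 4.42, Theorem 4.28]{FH}. A CT is a relative train track map $f:G\to G$ with invariant filtration $\emptyset=G_0\subset\dots\subset G_t=G$. Each stratum $H_r$ is exponentially growing (EG), non-exponentially growing (NEG), or a zero stratum. The {\em height} of a path is the least $r$ such that it lies in $G_r$.

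A path $\sigma$ is a {\em Nielsen path} if $f_\#(\sigma)=\sigma$, and an {\em INP} if it is not a concatenation of shorter ones (fixed edges are kept apart). A decomposition $\sigma=\tau_1\cdot\ldots\cdot\tau_s$ is a {\em splitting} if $f^n_\#(\sigma)=f^n_\#(\tau_1)\cdots f^n_\#(\tau_s)$ for all $n\ge0$. It is {\em complete} if each $\tau_i$ is a {\em unit}. The units are the edges of EG and NEG strata, the INPs, the exceptional paths defined below, and certain paths in zero strata, which we call zero units. We use the following properties; see \cite[Section 4]{FH}, \cite[Part I, Section 1]{HM} and \cite[Lemma 5.8]{BH}.

\begin{enumerate}
\item[(CT1)] There are finitely many zero units, and $f_\#$ lowers their height. If there is no EG stratum, there is no zero stratum.
\item[(CT2)] The $f_\#$-image of a unit is completely split. For every path $\sigma$, the path $f^k_\#(\sigma)$ is completely split for all large $k$.
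\item[(CT3)] An NEG stratum is a single edge $E$. Either $E$ is fixed, or $f(E)=E\cdot u$ with $u$ a completely split circuit of lower height, based at a fixed vertex. If $u$ is a Nielsen path, $E$ is called {\em linear}; then $u$ is a power of a root-free Nielsen circuit $w$, the {\em axis} of $E$. An {\em exceptional path} has the form $Ew^j\bar{E'}$, where $E,E'$ are linear edges with axis $w$ and $f(E)\,,f(E')$ involve different powers of $w$.
\item[(CT4)] An $f_\#$-periodic path is a Nielsen path. A Nielsen path is a concatenation of fixed edges and INPs. An INP of NEG height has the form $Ew^j\bar E$, with $E$ linear of axis $w$.
\item[(CT5)] Let $H_r$ be EG. Its transition matrix is primitive. For $E\subset H_r$ the path $f(E)$ begins and ends in $H_r$, and its units of height $r$ are edges. Call a path in $G_r$ {\em $r$-legal} if it has no illegal turn in $H_r$. Such a path splits into its $H_r$-edges and its maximal subpaths in $G_{r-1}$, and its $f_\#$-image is $r$-legal.
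\end{enumerate}

The map $f_\#$ permutes the paths joining two given fixed vertices. By (CT4) this gives:
\begin{equation}\label{bounded-Nielsen}
\text{\em a path with fixed endpoints and bounded iterates is a Nielsen path.}
\end{equation}

\subsection{Laminations and weak attraction}\label{laminations}
The EG strata $H_r$ of $f$ correspond bijectively to the {\em attracting laminations} $\Lambda$ of $\psi$ \cite[Section 3]{BFH00}. The paths $f^k_\#(E)$, with $E$ an oriented edge of $H_r$, are the {\em tiles} of $H_r$. The {\em generic leaves} of $\Lambda$ are the birecurrent lines which cross $H_r$ and all of whose finite subpaths lie in tiles \cite[Lemmas 3.1.9, 3.1.10, 3.1.15]{BFH00}. They are $r$-legal and non-periodic, and each contains every tile up to reversal.

The laminations and their sets of generic leaves depend neither on $f$ nor on the power $\psi$. They are permuted by $\phi$ and fixed by $\psi$. Distinct laminations have no common generic leaf, and they have distinct free factor supports \cite[Section 3.2]{BFH00}. A line $\ell$ is {\em attracted} to $\Lambda$ if each tile occurs, up to reversal, in $\psi^n(\ell)$ for all large $n$.

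\begin{thm}[{\cite[Part III, Theorems F and G]{HM}}]\label{WAT}
Let $\psi$ and $\psi^{-1}$ be rotationless, and let $\Lambda$ be an attracting lamination of $\psi$. There is a finite $\psi$-invariant set $\Ana$ of conjugacy classes of finitely generated subgroups with the following properties.
\begin{enumerate}
\item $\Ana$ consists of the non-trivial point stabilizers of a non-trivial action on an $\R$-tree with trivial arc stabilizers.
\item A periodic line is carried by $\Ana$ if and only if it is not attracted to $\Lambda$.
\item Let $\ell$ be a line which is not attracted to $\Lambda$ and is not a generic leaf of an attracting lamination of $\psi^{-1}$. Then each endpoint of a lift of $\ell$ either lies in $\partial A$ for some $[A]\in\Ana$, or is fixed by some automorphism representing $\psi^{-1}$.
\end{enumerate}
\end{thm}

Item (3) is the part of Theorem G that we need: it describes the endpoints of the ``singular'' and ``extended'' lines of \cite{HM}. By (1) the subgroups in $\Ana$ are malnormal, and by \cite[Theorem III.2]{GL} they have rank less than $N$.

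\begin{cor}\label{WAT-currents}
If $\mu$-almost no line is attracted to $\Lambda$, then $\mu$-almost every line is carried by $\Ana$ or is a generic leaf of an attracting lamination of $\psi^{-1}$.
\end{cor}

\begin{proof}
There are countably many automorphisms $\Psi$ representing $\psi^{-1}$. For each of them $\Fix\Psi$ is finitely generated, and the fixed set in $\partial\FN$ is the union of $\partial\Fix\Psi$ and a countable set \cite{Co,GJLL}. The periodic lines carried by $\Fix\Psi$ are fixed by $\psi$. They are therefore not attracted to $\Lambda$, and so they are carried by $\Ana$. The set of lines carried by $\Ana$ is closed, so it contains all lines carried by $\Fix\Psi$. Now combine (3) with Lemma \ref{recurrence}, using (2) for the periodic lines.
\end{proof}

Finally, we need the following aperiodicity theorem.

\begin{thm}[{\cite[Part II, Theorems 3.1 and 4.1]{HM}}]\label{aperiodic}
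If $\phi\in\IA$, then every $\phi$-periodic conjugacy class of elements, or of free factors, is fixed by $\phi$.
\end{thm}

In particular, such a $\phi$ fixes $\Cper$ pointwise, and it fixes each attracting lamination of $\phi$ and of $\phi^{-1}$.

\section{North-South dynamics}\label{NSD}

In this section $X$ is a compact metric space and $T:X\to X$ is a homeomorphism.

\begin{defn}
A closed set $\Delta\subset X$ {\em attracts $Y\subset X$ uniformly} if, for every compact $K\subset Y$ and every neighborhood $U$ of $\Delta$, one has $T^n(K)\subset U$ for all large $n$. The {\em basin} of $\Delta$ is the set of points whose forward orbit accumulates only on $\Delta$.
\end{defn}

\begin{lem}\label{dini}
Let $a_n:X\to[0,\infty)$ be continuous functions with $a_i\leq\kappa(1+a_n)$ for all $0\leq i\leq n$. If $K\subset X$ is compact and $\sup_na_n(x)=\infty$ for every $x\in K$, then $a_n\to\infty$ uniformly on $K$.
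\end{lem}

\begin{proof}
Given $S>0$, finitely many of the open sets $\{a_i>\kappa(1+S)\}$ cover $K$. On the $i$-th of these sets, $a_n>S$ for all $n\geq i$.
\end{proof}

The second criterion allows us to shrink an attracting set. It is a variant of the familiar principle that an attractor within an attractor is an attractor.

\begin{prop}\label{shrink}
Let $B$ and $\Delta\subset\hD$ be closed $T$-invariant sets with $\Delta\cap B=\emptyset$. Suppose that $\hD$ attracts $X\smallsetminus B$ uniformly, and that $\Delta$ attracts $\hD\smallsetminus B$ uniformly. Then the basin of $\Delta$ is open, and $\Delta$ attracts it uniformly.
\end{prop}

\begin{proof}
Let $U$ be a neighborhood of $\Delta$, and let $V\subset U$ be a compact neighborhood of $\Delta$ which misses $B$. Choose $m\geq1$ with $T^m(V\cap\hD)\subset\inte V$. The set
\[
O=(X\smallsetminus V)\cup T^{-m}(\inte V)
\]
is open and contains $\hD$. Hence there is $n_0$ with $T^n(V)\subset O$ for all $n\geq n_0$. Consider the open neighborhood $V'=\bigcap_{i=0}^{n_0+m}T^{-i}(\inte V)$ of $\Delta$.

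We claim that $T^nx\in V$ for all $x\in V'$ and $n\geq0$. For $n\leq n_0+m$ this holds by definition. For larger $n$ the point $T^{n-m}x$ lies in $V$ by induction, and it lies in $O$. So $T^nx\in V$.

The $\omega$-limit set of a point of $V'$ is thus a compact subset of $V\cap\hD$ which $T$ maps onto itself. By the second hypothesis it lies in $\Delta$. So the basin is the open set $\bigcup_{n\geq0}T^{-n}(V')$. A compact subset $K$ of the basin is covered by finitely many of the $T^{-n}(V')$, and the claim gives $T^n(K)\subset V\subset U$ for all large $n$.
\end{proof}

\section{Train-Tracks}\label{train-tracks}

Throughout this section $f:G\to G$ is a CT which represents $\psi$. A {\em type} is a function $g(n)=n^d\lambda^n$, with $d\geq0$ an integer and $\lambda>0$. Types are totally ordered by their growth.

\subsection{Growth of paths}
The results of this subsection refine the frequency computations of \cite{LU1,Gup,U19}. We need them in the presence of linear edges and with exact normalization, so we give the proofs.

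\begin{lem}\label{forcing}
Let $M$ be a primitive matrix with Perron-Frobenius eigenvalue $\rho$, and let $P=\lim\rho^{-n}M^n$. Let $x_n,y_n$ be vectors with $x_{n+1}=Mx_n+y_n$.
\begin{enumerate}
\item[(a)] If $y_n=O(n^d\lambda^n)$ with $\lambda<\rho$, then $x_n/\rho^n\to P\big(x_0+\sum_{k\geq0}\rho^{-k-1}y_k\big)$.
\item[(b)] If $y_n/(n^d\rho^n)\to y$, then $x_n/(n^{d+1}\rho^n)\to Py/((d+1)\rho)$.
\item[(c)] If $y_n/(n^d\lambda^n)\to y$ with $\lambda>\rho$, then $x_n/(n^d\lambda^n)\to\sum_{j\geq0}\lambda^{-j-1}M^jy$.
\end{enumerate}
If $x_0$ is positive, all $y_n$ are non-negative, and $y\neq0$ in (b) and (c), then the limit is a positive vector.
\end{lem}

\begin{proof}
Write $x_n=M^nx_0+\sum_{k<n}M^{n-1-k}y_k$. Cases (a) and (c) follow by dominated convergence, and (b) follows from $\sum_{k<n}k^d\sim n^{d+1}/(d+1)$. The matrices $P$ and $\sum\lambda^{-j-1}M^j$ have positive entries.
\end{proof}

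A path $\sigma$ {\em has type $1$} if $|f^n_\#(\sigma)|$ is bounded. It {\em has type $g>1$} if $|f^n_\#(\sigma)|/g(n)$ has a positive limit and $\langle\alpha,f^n_\#(\sigma)\rangle/g(n)$ converges for every $\alpha$.

\begin{lem}\label{types}
Every path has a type. Every type with $\lambda>1$ which occurs is the type of an EG edge, and all EG edges have $\lambda>1$. If $f(E)=E\cdot u$ and $u$ has type $n^d$, then $E$ has type $n^{d+1}$.
\end{lem}

\begin{proof}
For a splitting $\sigma=\tau_1\cdot\ldots\cdot\tau_s$ the lengths of the iterates add, and
\begin{equation}\label{almost-additive}
0\leq\langle\alpha,f^n_\#(\sigma)\rangle-\sum_i\langle\alpha,f^n_\#(\tau_i)\rangle\leq s|\alpha|.
\end{equation}
So if the $\tau_i$ have types, then $\sigma$ has the largest of them. If $f_\#(\sigma)$ has a type, then $\sigma$ has the same type. By (CT2) it is therefore enough to consider units, and we induct on their height.

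Fixed edges and INPs have type $1$. The $n$-th iterate of a linear edge or of an exceptional path has the form $Ew^{j+kn}$ or $Ew^{j+kn}\bar{E'}$ with $k\neq0$, so these have type $n$. A zero unit has the type of its image, which splits into units of lower height.

Let $f(E)=E\cdot u$ with $E$ not linear. By induction $u$ has a type $g$, and $g>1$ by \eqref{bounded-Nielsen}. Since $f^{n+1}_\#(E)=f^n_\#(E)f^n_\#(u)$, we can apply Lemma \ref{forcing} with $M=(1)$, both to lengths and to occurrences of $\alpha$. The bounded error in \eqref{almost-additive} is $o(g(n))$. We find that $E$ has type $g$ if $g$ is exponential, and type $ng$ otherwise.

Finally let $H_r$ be EG, with transition matrix $M$, and put $x_n=(\langle\alpha,f^n_\#(E)\rangle)_{E\subset H_r}$. By (CT5) and \eqref{almost-additive} we have $x_{n+1}=Mx_n+y_n$. Up to a bounded error, the $E$-coordinate of $y_n$ is the sum of the $\langle\alpha,f^n_\#(\tau)\rangle$ over the units $\tau$ of $f(E)$ of height less than $r$. Let $g$ be the largest type of these units, or $g=1$ if there are none. If $g=1$, then $y_n$ is bounded. If $g>1$, then $y_n/g(n)$ converges. The lengths satisfy the same kind of recursion without error, and with a non-zero limit of $y_n/g(n)$ when $g>1$. Since $\rho>1$, Lemma \ref{forcing} shows that all edges of $H_r$ have a common type, which is at least $\rho^n$.

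The other assertions can be read off from these cases.
\end{proof}

\subsection{From paths to currents}
For a function $q$ on paths, a current $\mu$ and an integer $R\geq1$, put
\[
\EE_R^\mu(q)=\frac1{2R}\sum_{|\beta|=R}q(\beta)\langle\beta,\mu\rangle,
\]
where $\beta$ runs over the oriented paths of length $R$. Approximations of the following kind also underlie the continuity of the intersection form \cite{KL}. What matters here is the dependence of the error on $h$.

\begin{lem}\label{blocks}
Let $h:G\to G$ represent $\chi\in\Out(\FN)$ and map vertices to vertices. For a non-trivial path $\alpha$ put $q(\beta)=\langle\alpha,h_\#(\beta)\rangle$. Then for all $\mu$ and $R$,
\[
\big|\langle\alpha,\chi\mu\rangle-\EE_R^\mu(q)\big|\leq\frac{2C(h)+|\alpha|}{R}\,\|\mu\|.
\]
In particular $\EE^\mu_R(\langle\alpha,\cdot\rangle)\to\langle\alpha,\mu\rangle$ as $R\to\infty$.
\end{lem}

\begin{proof}
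Put $D=2C(h)+|\alpha|$. For a reduced concatenation $\sigma\sigma'$, the cancellation destroys at most $2C(h)$ occurrences of $\alpha$ or $\bar\alpha$, and the new junction creates fewer than $|\alpha|$. So $|q(\sigma\sigma')-q(\sigma)-q(\sigma')|\leq D$.

By density we may assume that $\mu=\eta_\gamma$ for a circuit $\gamma$. Let $\sigma$ be a subpath of length $jR$ of the periodic line defined by $\gamma$, and cut it into $j$ blocks of length $R$. Then $q(\sigma)$ differs by at most $jD$ from the sum of the values of $q$ on the blocks. Average over the $|\gamma|$ starting points of $\sigma$. Since $q(\beta)=q(\bar\beta)$, the average of this sum is $jR\,\EE^\mu_R(q)/|\gamma|$. On the other hand $q(\sigma)/(jR)\to\langle\alpha,\chi\eta_\gamma\rangle/|\gamma|$ as $j\to\infty$. Dividing by $jR$ and letting $j\to\infty$ gives the estimate.
\end{proof}

\subsection{The leading term}
Let $g_0(n)=n^{d_0}\lambda_0^n$ be the largest type of an edge of $G$. Every path has type at most $g_0$. If $g_0=1$, then all edges are fixed and $\psi$ is trivial. Assume that $g_0>1$, and put
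\[
L(\sigma)=\lim_{n\to\infty}\frac{|f^n_\#(\sigma)|}{g_0(n)}.
\]
This function is non-negative, is additive over splittings, and satisfies $L(f_\#(\sigma))=\lambda_0L(\sigma)$. By \eqref{BCC} there is a constant $c$ with $2C(f^n)\leq c\,g_0(n)$ for all $n\geq1$. Hence
\begin{equation}\label{L-defect}
L(\sigma\sigma')\geq L(\sigma)+L(\sigma')-c
\end{equation}
for every reduced concatenation.

\begin{prop}\label{leading}
The maps $\psi^n/g_0(n)$ converge, uniformly on $\{\|\mu\|\leq1\}$, to a linear map $\Theta:\Curr(\FN)\to\Curr(\FN)$ with $\Theta\psi=\lambda_0\Theta$. If $\beta$ is a path and $\delta>0$ satisfies $L(\sigma)\geq\delta\langle\beta,\sigma\rangle$ for all paths $\sigma$, then $\|\Theta\mu\|\geq\delta\langle\beta,\mu\rangle$ for all currents $\mu$.
\end{prop}

\begin{proof}
Fix $\alpha$ and put $q_n(\beta)=\langle\alpha,f^n_\#(\beta)\rangle/g_0(n)$. By Lemma \ref{blocks},
\[
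\left|\frac{\langle\alpha,\psi^n\mu\rangle}{g_0(n)}-\EE^\mu_R(q_n)\right|\leq\frac{c+|\alpha|}{R}\,\|\mu\|
\]
for all $n,R\geq1$. For fixed $R$ the sum $\EE^\mu_R(q_n)$ involves finitely many paths. By Lemma \ref{types} it converges as $n\to\infty$, uniformly for $\|\mu\|\leq1$. As $R$ is arbitrary, the sequence $\langle\alpha,\psi^n\mu\rangle/g_0(n)$ is uniformly Cauchy. This defines $\Theta$, and $\Theta\psi=\lambda_0\Theta$ since $g_0(n+1)/g_0(n)\to\lambda_0$.

Now let $\alpha$ run over the edges, sum, and let $n\to\infty$. This gives $\|\Theta\mu\|=\lim_R\EE^\mu_R(L)$. Under the last hypothesis this limit is at least $\delta\lim_R\EE^\mu_R(\langle\beta,\cdot\rangle)=\delta\langle\beta,\mu\rangle$.
\end{proof}

\section{The simplex of attraction}\label{simplex}

Fix $\phi\in\Out(\FN)$, a rotationless power $\psi=\phi^p$ and a CT $f:G\to G$ for $\psi$.

\subsection{Currents on attracting laminations}
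The following argument is a familiar one for invariant measures of non-primitive substitutions; compare \cite{BKMS,BHL}.

\begin{lem}\label{unique}
Let $\Lambda$ be the lamination of an EG stratum $H_r$ with eigenvalue $\rho$. Up to scale there is at most one non-zero current $\mu_\Lambda$ concentrated on the generic leaves of $\Lambda$. If it exists, then $\psi\mu_\Lambda=\rho\mu_\Lambda$.
\end{lem}

\begin{proof}
Let $\nu$ be concentrated on the generic leaves. Then so is $\nu_k=\psi^{-k}\nu$ for every $k\in\Z$, and every path $\beta$ with $\langle\beta,\nu_k\rangle>0$ is an $r$-legal path in $G_r$. Let $\alpha$ be a path which crosses $H_r$, and let $k\geq0$. By (CT5), an occurrence of $\alpha$ in $f^k_\#(\beta)$ either lies in one of the tiles $f^k_\#(E)$ coming from the $H_r$-edges of $\beta$, or passes over an endpoint of such a tile. We apply Lemma \ref{blocks} to $f^k$ and $\nu_k$, and let $R\to\infty$. This gives
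\begin{equation}\label{tiles}
0\leq\langle\alpha,\nu\rangle-\sum_{E\subset H_r}\langle E,\nu_k\rangle\langle\alpha,f^k_\#(E)\rangle\leq2|\alpha|\sum_{E\subset H_r}\langle E,\nu_k\rangle,
\end{equation}
with equality on the left if $\alpha$ is an edge.

So the row vector $x(\nu)=(\langle E,\nu\rangle)_{E\subset H_r}$ satisfies $x(\nu)=x(\nu_k)M^k$ for all $k\geq0$, where $M$ is the transition matrix. A vector which lies in the image of the non-negative cone under every power of a primitive matrix is a multiple of the Perron-Frobenius vector $v$. Thus $x(\nu)=tv$ for some $t\geq0$. The same holds for each $\nu_k$, and so $x(\nu_k)=t\rho^{-k}v$ for all $k\in\Z$.

The right side of \eqref{tiles} now tends to $0$ as $k\to\infty$. Hence $t$ determines $\langle\alpha,\nu\rangle$ for all $\alpha$ which cross $H_r$. These numbers determine $\nu$, because almost every line crosses $H_r$. Both assertions follow.
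\end{proof}

\begin{defn}\label{hat-delta}
Let $\mathcal T$ be the set of conjugacy classes $\phi^i(w)$, up to inversion, where $w$ is the axis of a linear edge of $f$ and $0\leq i<p$. We define $\hD_+(\phi)$ as the projectivized cone spanned by those $\mu_\Lambda$ which exist and by the $\eta_w$ with $w\in\mathcal T$.
\end{defn}

These finitely many currents are mutually singular, so that $\hD_+(\phi)$ is a simplex. Its vertices are permuted by $\phi$.

\subsection{Limits of stretched currents}
For a path $\sigma$, let $\mathcal W(\sigma)$ be the set of subpaths of the paths $f^n_\#(\sigma)$, $n\geq0$, and of their reverses.

\begin{lem}\label{limit-lines}
Let $\ell$ be a birecurrent line all of whose finite subpaths lie in $\bigcup_e\mathcal W(e)$, where $e$ runs over the edges of $G$. Then $\ell$ is a generic leaf of an attracting lamination, or it is the periodic line of the axis of a linear edge.
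\end{lem}

\begin{proof}
Say that $\sigma$ {\em captures} $\ell$ if all finite subpaths of $\ell$ lie in $\mathcal W(\sigma)$. We use the following observation repeatedly.

\smallskip
$(*)$ {\em If none of $\tau_1,\dots,\tau_s$ captures $\ell$, then for every $J\geq1$ there is a finite subpath $\beta_J$ of $\ell$ which is not a concatenation of at most $J$ elements of $\bigcup_i\mathcal W(\tau_i)$.}

\smallskip
Indeed, some subpath $\beta$ of $\ell$ lies in no $\mathcal W(\tau_i)$, and by birecurrence we can choose $\beta_J$ to contain $J$ edge-disjoint copies of $\beta$ or $\bar\beta$. No path containing $\beta_J$ is such a concatenation either.

By $(*)$ some edge captures $\ell$, and by (CT2) and $(*)$ some unit does. Choose a capturing unit $\tau$ of minimal height $r$. It is not a Nielsen path, since its iterates are unbounded. It is not a zero unit, since by $(*)$ one of the lower units of $f_\#(\tau)$ would capture $\ell$.

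Suppose that $\tau$ is a linear edge or an exceptional path, with axis $w$. The middle one of three disjoint copies of a path in $Ew^j$ or in $Ew^j\bar{E'}$ lies in $w^j$. So every finite subpath of $\ell$ lies in a power of $w$, and $\ell$ is the periodic line of $w$.

Suppose that $\tau=E$ is a non-linear NEG edge, with $f(E)=E\cdot u$. Its iterates are initial segments of the ray $E\,u\,f_\#(u)\,f^2_\#(u)\cdots$, and $|f^k_\#(u)|\to\infty$. Apply $(*)$ to the units of $u$, with $J$ twice their number. By birecurrence, $\beta_J$ or its reverse occurs arbitrarily far out in the ray. It then lies in some $f^k_\#(u)f^{k+1}_\#(u)$, which is a contradiction.

So $\tau$ is an edge of the EG stratum $H_r$. If $\ell$ crosses $H_r$, then it is a generic leaf. Otherwise every finite subpath of $\ell$ lies in a maximal $G_{r-1}$-subpath of a tile. By (CT5) such a subpath is an iterate of a maximal $G_{r-1}$-subpath of $f(E)$, for some $E\subset H_r$. These are finitely many paths, each completely split into units of lower height. By $(*)$ one of these units captures $\ell$, contrary to the choice of $\tau$.
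\end{proof}

\begin{prop}\label{limit-currents}
Let $\mu_k$ be non-zero currents and $n_k\geq0$ integers such that $\|\phi^{n_k}\mu_k\|/\|\mu_k\|\to\infty$. Then every accumulation point of $[\phi^{n_k}\mu_k]$ lies in $\hD_+(\phi)$.
\end{prop}

\begin{proof}
Replacing $\mu_k$ by $\phi^i\mu_k$ with $0\leq i<p$ changes its norm by a bounded factor. So we may write $\psi$ in place of $\phi$.

For a circuit $\gamma$, the circuit $f^n_\#(\gamma)$ is a concatenation of at most $|\gamma|$ elements of $\bigcup_e\mathcal W(e)$. If $\alpha$ is not in this set, then each occurrence of $\alpha$ passes over a junction, so that $\langle\alpha,f^n_\#(\gamma)\rangle\leq|\alpha||\gamma|$. By density, $\langle\alpha,\psi^n\mu\rangle\leq|\alpha|\,\|\mu\|$ for all $\mu$ and $n$.

Hence every accumulation point $\nu$ of $\psi^{n_k}\mu_k/\|\psi^{n_k}\mu_k\|$ has $\langle\alpha,\nu\rangle=0$ for all such $\alpha$. So $\nu$-almost every line satisfies the hypothesis of Lemma \ref{limit-lines}. That lemma and Lemma \ref{unique} give $[\nu]\in\hD_+(\phi)$.
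\end{proof}

\begin{cor}\label{C-plus}
The cone $C_+(\phi)$ is spanned by the currents $\mu_\Lambda$. In particular $\Delta_+(\phi)$ is a face of $\hD_+(\phi)$, with at most as many vertices as $f$ has EG strata.
\end{cor}

\begin{proof}
Each $\mu_\Lambda$ is expanding. Conversely, if $\nu$ is expanding, then $[\nu]\in\hD_+(\phi)$ by Proposition \ref{limit-currents}. The $\eta_w$ with $w\in\mathcal T$ are fixed by $\psi$, so by linear independence they do not occur in $\nu$.
\end{proof}

\section{Arbitrary automorphisms}\label{arbitrary}

The currents outside the kernel of $\Theta$ are understood by Proposition \ref{leading}. We now show that the others come from subgroups of smaller rank, up to terms on which the dynamics is explicit. Induction over invariant subgroups of smaller rank is used in a similar way for conjugacy classes in \cite{Le}.

\begin{prop}\label{kernel}
Let $\psi\neq1$ and $\psi^{-1}$ be rotationless, and let $\Theta$ be the leading term given by a CT for $\psi$. There are malnormal subgroups $A_1,\dots,A_s$ of rank less than $N$, with $\psi$-periodic conjugacy classes, such that every current with $\Theta\mu=0$ can be written as
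\begin{equation}\label{decomposition}
\mu=\mu^-+\mu^0+\sum_{j=1}^s\iota_{A_j}\mu_j,\qquad\mu^-\in C_-,\quad\mu^0\in\Cper,\quad\mu_j\in\Curr(A_j).
\end{equation}
\end{prop}

\begin{proof}
Let $\Theta\mu=0$. We distinguish three cases, according to the type $g_0$.

\smallskip\noindent
{\em Case 1: $\lambda_0>1$.} By Lemma \ref{types} some EG edge $E$ has type $g_0$. Let $\Lambda$ be the lamination of its stratum. Since $L(f^k_\#(E))=\lambda_0^kL(E)\to\infty$, there is a tile $\beta$ with $L(\beta)>2c$. Every path $\sigma$ contains at least $\langle\beta,\sigma\rangle/|\beta|$ edge-disjoint copies of $\beta$ or $\bar\beta$. So \eqref{L-defect} gives
\[
L(\sigma)\geq\frac{L(\beta)-2c}{|\beta|}\,\langle\beta,\sigma\rangle.
\]
As $\Theta\psi^k\mu=0$, Proposition \ref{leading} yields $\langle\beta,\psi^k\mu\rangle=0$ for all $k\geq0$. Thus for $\mu$-almost every line no iterate contains $\beta$ or $\bar\beta$, and the line is not attracted to $\Lambda$.

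Let $\mu^-$ be the restriction of $\mu$ to the generic leaves of the attracting laminations of $\psi^{-1}$. It lies in $C_-$, by Lemma \ref{unique} applied to $\psi^{-1}$. By Corollary \ref{WAT-currents}, the current $\mu-\mu^-$ is concentrated on lines carried by $\Ana$. We take for the $A_j$ representatives of the classes in $\Ana$.

\smallskip
In the other two cases there is no EG stratum. Every edge is then fixed or satisfies $f(E)=E\cdot u$, and all vertices are fixed. The non-contractible components of a proper $f$-invariant subgraph therefore define free factors of rank less than $N$ with $\psi$-invariant conjugacy classes.

\smallskip\noindent
{\em Case 2: $g_0(n)=n^{d_0}$ with $d_0\geq2$.} Let $\mathcal E$ be the set of edges of type $g_0$, and let $G'$ be the union of the other edges. By (CT3) and (CT4), Nielsen paths and exceptional paths consist of fixed and linear edges, so they lie in $G'$. If $f(E)=E\cdot u$, then $u$ has type less than $g_0$ by Lemma \ref{types}. So all units of $u$ lie in $G'$. In particular $G'$ is invariant.

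No edge of $\mathcal E$ cancels when $f(\sigma)$ is reduced. Indeed, two consecutive $\mathcal E$-edges of $\sigma$ could cancel only if they are inverse to each other. In that case they enclose a non-trivial closed path in $G'$, whose image is homotopically non-trivial. Hence $\langle E,f^k_\#(\sigma)\rangle=\langle E,\sigma\rangle$ for $E\in\mathcal E$. For large $k$ the path $f^k_\#(\sigma)$ is completely split, and each occurrence of $E$ or $\bar E$ in it is a unit. So
\[
L(\sigma)=L(f^k_\#(\sigma))\geq L(E)\langle E,\sigma\rangle .
\]
By Proposition \ref{leading}, $\langle E,\mu\rangle=0$ for all $E\in\mathcal E$. Thus $\mu$ is concentrated on lines in $G'$, and the $A_j$ are given by the components of $G'$.

\smallskip\noindent
{\em Case 3: $g_0(n)=n$.} Let $E$ be the edge of the top stratum $H_t$, and let the $A_j$ be given by the components of $G_{t-1}$. It suffices to show that the restriction $\mu^0$ of $\mu$ to the lines which cross $H_t$ lies in $\Cper$.

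Cut every path or line before each occurrence of $E$ and after each occurrence of $\bar E$. For paths this is a splitting \cite[Lemma 4.1.4]{BFH00}. By recurrence, $\mu^0$-almost every line is cut into finite pieces. Let $\tau$ be such a piece, and let $\tau'$ be $\tau$ together with its two neighboring edges. Distinct occurrences of $\tau'$ or $\bar{\tau'}$ in a path $\sigma$ give distinct pieces of $\sigma$. So $L(\sigma)\geq L(\tau)\langle\tau',\sigma\rangle$. By Proposition \ref{leading}, $L(\tau)=0$ whenever $\langle\tau',\mu\rangle>0$. Such a piece has type $1$, and it is a Nielsen path by \eqref{bounded-Nielsen}.

Hence all pieces of $\mu^0$-almost every line $y$ are Nielsen paths. One of $E$, $\bar E$ occurs infinitely often in the forward end of $y$. The segment between the cut points at the first and at the $k$-th of these occurrences is a circuit $\gamma_k$ which is fixed by $f_\#$. By the ergodic theorem, for $m_{\mu^0}$-almost every $y$ the currents $\eta_{\gamma_k}/|\gamma_k|$ converge to a current $\nu_y$, and $\mu^0=\frac12\int\nu_y\,dm_{\mu^0}(y)$. Each $\nu_y$ lies in the closed convex cone $\Cper$, and therefore so does $\mu^0$.
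\end{proof}

\begin{thm}\label{structure}
Every $\phi\in\Out(\FN)$, $N\geq1$, has a positive power $\psi$ with the following properties.
\begin{enumerate}
\item[(i)] There is a finite set of types $g>1$ such that, for every current $\mu$, either $\|\psi^n\mu\|$ is bounded or $\|\psi^n\mu\|/g(n)$ has a positive limit for some $g$ in this set.
\item[(ii)] For every type $g\geq1$, the maps $\psi^n/g(n)$ converge uniformly on the set of all $\mu$ with $\|\mu\|\leq1$ and $\|\psi^n\mu\|=O(g(n))$.
\item[(iii)] If $\|\psi^n\mu\|$ is bounded, then $\mu\in C_-+\Cper$. If it grows at most polynomially, then $\mu\in C_-+\Cpol$.
\end{enumerate}
\end{thm}

\begin{proof}
These properties are inherited by positive powers of $\psi$. They hold if $\phi$ has finite order, since then $\Cper=\Curr(\FN)$ by density. This covers $N=1$, and we induct on $N$.

Let $\phi$ have infinite order. Apply Propositions \ref{leading} and \ref{kernel} to a suitable power. Then pass to a further power $\psi$, which changes $\Theta$ only by a positive factor and rescales $g_0$, such that:
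\begin{itemize}
\item $\psi$ fixes each $[A_j]$, and the induced $\psi_j\in\Out(A_j)$ satisfies (i)--(iii);
\item $\psi$ fixes $\Cper$ pointwise (Theorem \ref{aperiodic});
\item $\psi$ multiplies each of the finitely many generators of $C_-$ by a scalar less than $1$ (Corollary \ref{C-plus} for $\phi^{-1}$).
\end{itemize}

For $g\geq g_0$, property (ii) follows from Proposition \ref{leading}. A current with $\Theta\mu\neq0$ satisfies (i) with $g=g_0$. It also satisfies (iii): if $g_0$ is polynomial, then all conjugacy classes grow polynomially, so that $\Cpol=\Curr(\FN)$.

It remains to consider the currents with $\Theta\mu=0$. These include all currents which occur in (ii) for $g<g_0$. From \eqref{decomposition} we get
\[
\psi^n\mu=\psi^n\mu^-+\mu^0+\sum_j\iota_{A_j}\psi_j^n\mu_j .
\]
All terms are non-negative measures. So if $\|\mu\|\leq1$, then the norms of $\mu^-$, $\mu^0$ and the $\mu_j$ are uniformly bounded. Likewise, if $\|\psi^n\mu\|=O(g(n))$, then $\|\psi_j^n\mu_j\|=O(g(n))$ for every $j$. The first term tends to $0$ uniformly, and the second is constant. The maps $\iota_{A_j}$ are linear, injective, and uniformly continuous on bounded sets. Hence (ii) follows by induction.

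If one of the $\mu_j$ has unbounded orbit, let $g$ be the largest of the types which (i) assigns to them. By (ii) for the $\psi_j$, the sequence $\psi^n\mu/g(n)$ has a non-zero limit. Otherwise $\mu$ has bounded orbit. This proves (i). Finally, $\iota_{A_j}$ maps the cones $C_-$, $\Cper$, $\Cpol$ of $\psi_j$ into the corresponding cones of $\phi$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-conv}]
Let $\psi=\phi^p$ be as in Theorem \ref{structure}. By Theorem \ref{aperiodic}, $\phi$ fixes $\Cper$ pointwise. By the same theorem, Lemma \ref{unique} and Corollary \ref{C-plus}, the generators of $C_+$ and of $C_-$ are eigenvectors of $\phi$, with positive eigenvalues.

Let $\mu\neq0$. We first find a type $g(n)=n^d\theta^n$, from a finite list, such that $\psi^n\mu/g(n)$ has a non-zero limit $\nu$. If $\|\psi^n\mu\|$ is unbounded, this is given by (i) and (ii). Otherwise $\mu=\mu^-+\mu^0$ by (iii). If $\mu^0\neq0$, then $g=1$ and $\nu=\mu^0$. If $\mu^0=0$, then $g(n)=\theta^n$, where $\theta<1$ is the largest $\psi$-eigenvalue of a generator of $C_-$ which occurs in $\mu$. The convergence is uniform on compact sets with constant $g$. For $g\geq1$ this follows from (ii), and for $g<1$ from the finite dimensionality of $C_-$.

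We have $\psi\nu=\theta\nu$. If $\theta\neq1$, then $\nu$ lies in $C_+$ or in $C_-$, and it is a combination of generators with $\psi$-eigenvalue $\theta$. If $\theta=1$, then $\nu=\nu^-+\nu^0$ by (iii), and $\nu=\lim\psi^n\nu=\nu^0\in\Cper$. In all cases $\phi\nu=\lambda\nu$ with $\lambda=\theta^{1/p}$. Therefore $\phi^{pn+i}\mu/(n^d\lambda^{pn+i})\to\nu$ for $0\leq i<p$, with the same uniformity. This is the assertion, with $\mu_\infty=p^{-d}\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-NS}]
The sets $\Delta_\pm(\phi)$ are simplexes by Corollary \ref{C-plus}.

(2) The currents in $C_-+\Cper$ have bounded forward orbit, and by Theorem \ref{structure}(iii) there are no others. Let $K$ be compact and disjoint from $B=\PP(C_-+\Cper)$. By Theorem \ref{convexity}, Lemma \ref{dini} applies to the functions $a_n([\mu])=\|\phi^n\mu\|/\|\mu\|$. So $a_n\to\infty$ uniformly on $K$.

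If the assertion failed for a neighborhood $U$ of $\hD_+(\phi)$, there would be $[\mu_k]\in K$ and $n_k\to\infty$ with $\phi^{n_k}[\mu_k]\notin U$. Since $\PCurr$ is compact, this contradicts Proposition \ref{limit-currents}.

(1) The set $B$ is closed, since $C_-$ and $\Cper$ are closed, the norm is additive, and bounded closed sets of currents are compact. It misses $\Delta_+(\phi)$, and it meets $\hD_+(\phi)$ in the face spanned by $\mathcal T$. A power of $\phi$ fixes the $\eta_w$ and expands the $\mu_\Lambda$. So $\Delta_+(\phi)$ attracts $\hD_+(\phi)\smallsetminus B$ uniformly. By part (2) and Proposition \ref{shrink}, the basin of $\Delta_+(\phi)$ is open and is attracted uniformly.

It remains to identify the basin. Apply Theorem \ref{main-conv} to a power of $\phi$ which lies in $\IA$. It shows that $[\mu]$ is in the basin if and only if $\lambda>1$. So the complement of the basin is $\PP Z$, where $Z$ is the convex cone of currents of at most polynomial growth. This cone is closed, because the basin is open. It contains $C_-$ and the counting currents of all polynomially growing classes, so it contains $C_-+\Cpol$. The reverse inclusion is Theorem \ref{structure}(iii).
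\end{proof}

\begin{rem}
If $\phi$ is hyperbolic, then $\Cper=\{0\}$ and $\mathcal T=\emptyset$. A counting current has $\|\phi^n\eta_w\|\geq1$ for all $n$, so Theorem \ref{main-conv} forces it to grow exponentially. Hence also $\Cpol=\{0\}$, and Theorem \ref{main-NS} gives North-South dynamics from $\Delta_-(\phi)$ to $\Delta_+(\phi)$.
\end{rem}

\section{Hyperbolic automorphisms}\label{hyperbolic}

By Corollary \ref{C-plus}, the upper bound in Theorem \ref{main-dim} follows from the next proposition. Its proof is an Euler characteristic count in the spirit of \cite{Le}.

\begin{prop}\label{count}
A CT $f:G\to G$ which represents a hyperbolic automorphism of $\FN$ has at most $(N-1)/2$ EG strata.
\end{prop}

\begin{proof}
Let $c_r$ be the sum of $\operatorname{rank}\pi_1(K)-1$ over the non-contractible components $K$ of $G_r$. Adding an edge to a subgraph never decreases this sum, and $c_0=0$, $c_t=N-1$. It suffices to show that $c_r-c_{r-1}\geq2$ if $H_r$ is EG.

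All edges of $H_r$ occur in a generic leaf, so they lie in one non-contractible invariant component $K$ of $G_r$. Write $\pi_1(K)=A_1*\dots*A_k*F_m$, where the $A_i$ come from the non-contractible components of $G_{r-1}$ in $K$. Then $c_r-c_{r-1}=k+m-1$. Suppose that $k+m\leq2$.

If $k=0$, then $\pi_1(K)$ is an invariant free factor of rank $1$ or $2$. A generator, or the commutator of a basis, then has a periodic conjugacy class. This contradicts hyperbolicity.

If $k\geq1$, let $S$ be the Bass-Serre tree of $A_1*A_2$, the Bass-Serre tree of the HNN extension of $A_1$ over the trivial group, or a point, according as $(k,m)=(2,0)$, $(1,1)$ or $(1,0)$. Translation lengths in $S$ are preserved by all automorphisms of $\pi_1(K)$ which permute the classes $[A_i]$. Collapsing the components of $G_{r-1}$ in the universal cover of $K$ gives a tree in which the $A_i$ are elliptic. This tree receives an equivariant Lipschitz map from $S$. So for every circuit $\gamma\subset K$, the number of $H_r$-edges in $f^n_\#(\gamma)$ is bounded.

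On the other hand, the segment of a generic leaf between two occurrences of the same oriented $H_r$-edge closes up to an $r$-legal circuit. For this circuit the number of $H_r$-edges grows exponentially, by (CT5). This is a contradiction.
\end{proof}

\begin{rem}
On the basis of preliminary considerations, \cite[Section 5]{LU2} mentions hyperbolic automorphisms of rank $2\cdot3^k+3$ with $\dim\Delta_+=(3^{k+1}-1)/2$, for $k\geq1$. Proposition \ref{count} bounds the dimension in that rank by $3^k$, so that this value cannot occur.
\end{rem}

The following construction gives the lower bound and completes the proof of Theorem \ref{main-dim}.

\begin{exmp}
Let $\Phi_0$ be a hyperbolic automorphism of a free group $A$. Choose $a\in A\smallsetminus\{1\}$ and an integer $m\geq2$. Extend $\Phi_0$ to an automorphism $\Phi$ of $A*\langle x,y\rangle$ by
\[
\Phi(x)=xay^m,\qquad\Phi(y)=yxay^m .
\]
We claim that $\Phi$ is hyperbolic.

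Let $w$ be a conjugacy class which does not meet $A$. Write it as a reduced cyclic word in the {\em letters} $x^{\pm1},y^{\pm1}$ and in elements of $A$. A {\em run} is a subword which begins and ends with a letter, has all its letters of the same sign, and is maximal with these properties. If all letters of $w$ have the same sign, then their number increases strictly under iteration, so $w$ is not periodic. Otherwise $w$ is a cyclic product
\[
w=\prod_{i=1}^s P_i\,b_i\,Q_i^{-1}\,c_i,
\]
where the $P_i$ are the positive runs, the $Q_i^{-1}$ are the negative runs, and $b_i,c_i\in A$.

The map $\Phi$ preserves the first letter of a positive word, so no cancellation starts at $c_i$. None starts at $b_i$ if $b_i\neq1$. If all $b_i$ are non-trivial, then the same holds for $\Phi(w)$, and the number of letters again increases forever. The number $s$ never increases under $\Phi$, and it drops if a run is cancelled completely.

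Suppose now that $w$ is periodic, so that no run is cancelled completely. Consider an index with $b_i=1$. Up to inversion, $P_iQ_i^{-1}=Pxy^{-1}Q^{-1}$, and its image is $\Phi(P)y^{-1}\Phi(Q)^{-1}$. The word $P$ is not empty, since otherwise the positive run would disappear.

If $P$ ends in a non-trivial element of $A$, then the image of this element separates the two runs. Otherwise $\Phi(P)$ ends in $xay^m$, and the image is $\cdots xay^{m-1}\Phi(Q)^{-1}$. Then $Q$ is not empty, since otherwise the negative run would disappear. If $Q$ ends in a non-trivial element of $A$, then the two runs are again separated by a non-trivial element of $A$. If $Q$ ends in a letter, then the image is $\cdots xay^{-1}a^{-1}x^{-1}\cdots$, and the runs are separated by $a$. In all cases, every $b_i$ of $\Phi(w)$ is non-trivial. This contradicts periodicity and proves the claim.

Suppose that $j$ distinct numbers $\lambda>1$ occur as exponential growth rates of conjugacy classes under $\Phi_0$. They also occur for $\Phi$. The word $\Phi^n(x)$ is positive and has at least $(m+1)^n$ letters, so for large $m$ the class of $x$ has a new growth rate. By Theorem \ref{main-conv}, a power of $\Phi$ then has expanding eigenvectors with $j+1$ distinct eigenvalues. These are linearly independent, so $\dim\Delta_+(\Phi)\geq j$.

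Hyperbolic automorphisms exist in ranks $3$ and $4$ (see \cite{GS,BH}), and each has at least one growth rate $\lambda>1$. Starting from these and applying the construction $j$ times, we obtain hyperbolic automorphisms of $\FN$, for $N=3+2j$ and $N=4+2j$, with $\dim\Delta_+\geq j=\lfloor(N-3)/2\rfloor$.
\end{exmp}

\end{document}
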